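# The Wentaculus and the Second Law: Same Statistics, Stronger Arrow

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An account of time's arrow has two things to explain: (1) why entropy is likely to be higher at later times and (2) why, along the history that actually occurs, it so seldom falls. The first concerns probabilities at single times, and the second concerns whole histories. Two theories can agree exactly about the first and disagree about the second.

Chen (2021, 2022) has proposed the Wentaculus, on which the initial quantum state of the universe is the normalized projection onto a low-entropy subspace. His central claim is that it does the work of the standard theory, the Mentaculus, with a unique initial quantum state and no Statistical Postulate. In this paper, I prove that its Bohmian version obeys a strictly stronger second law.

Call the sum of all the decreases of entropy along a history its *entropy loss*. I show the following.

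(i) Among Bohmian theories with the same statistical density matrix, the Wentaculus has the least expected loss, for every configurational entropy and every time interval. This property determines its distribution of histories. The excess loss of the Mentaculus is given by an exact formula.

(ii) Suppose a generic repulsive gas of $N$ particles starts with entropy within $0.9Nk_B$ of the ideal-gas equilibrium value. On the Wentaculus, the long-run mean speed of its configuration is exponentially small in $N$, and so is its rate of entropy loss. On the Mentaculus, the motion never dies down.

(iii) For a weakly interacting gas, which may be released from an arbitrarily small region, the long-run rate of loss of Boltzmann entropy is exponentially small on the Wentaculus and bounded away from zero on the Mentaculus.

I then draw out some implications and answer four objections.

## 2. Conceptual Foundations

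I begin with the theories to be compared and the quantity by which I compare them.

### 2.1 The Wentaculus and Its Counterparts

Consider $N$ spinless, distinguishable particles in a rectangular container. Set $\hbar=k_B=1$ and use the coordinates $\sqrt{m_i}\,x_i$, so that configuration space is a box $\Omega\subset\mathbb R^n$ with $n=3N$. The Hamiltonian is $H=-\frac12\Delta+V$, with Dirichlet boundary conditions and $V\ge0$ smooth on $\overline\Omega$. Let $\phi_k$ be real orthonormal eigenfunctions with eigenvalues $E_k$. They are smooth in $\Omega$ and continuous up to the walls.

The Past Hypothesis selects a subspace $\mathscr H_{PH}$ of dimension $d$, whose entropy is $\log d$. I assume that it lies in the span of the $\phi_k$ with $E_k\le E$.

A density matrix $\sigma$ on $\mathscr H_{PH}$ evolves into $\sigma_t=e^{-iHt}\sigma e^{iHt}$ and defines a density and a current:
$$
\rho^\sigma(t,q)=\sigma_t(q,q),\qquad j^\sigma(t,q)=\operatorname{Im}\nabla_q\sigma_t(q,q')\big|_{q'=q}.
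$$
The configuration starts with distribution $\rho^\sigma(0,\cdot)$ and moves by $\dot Q=j^\sigma/\rho^\sigma$. It then has distribution $\rho^\sigma(t,\cdot)$ at every time, a property called equivariance (Dürr et al. 2005). Almost every trajectory avoids the nodes and the walls, because finite energy bounds the expected variation of $\log\rho^\sigma$ along it on bounded time intervals (Teufel and Tumulka 2005).

> **The Wentaculus ($W$).** The initial density matrix is $W_0=P_{PH}/d$, where $P_{PH}$ projects onto $\mathscr H_{PH}$.
>
> **A Counterpart ($\mu$).** The initial density matrix, pure or mixed, is drawn from a probability distribution $\mu$ with mean $W_0$.
>
> **The Mentaculus ($M$).** The initial wave function is drawn uniformly from the unit sphere of $\mathscr H_{PH}$.

The last is the wave-function version of the theory of Albert (2000) and Loewer (2020). It is a counterpart, as is Chen's Density-Matrix Mentaculus.

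Let $\psi_1,\dots,\psi_d$ be the time-evolved members of an orthonormal basis of $\mathscr H_{PH}$, and put $F=d^{-1/2}(\psi_1,\dots,\psi_d)$. Writing $\rho$ and $j$ for the Wentaculus density and current, we have
$$
\rho=|F|^2,\qquad j=\operatorname{Im}\langle F,\nabla F\rangle,\qquad \int|\nabla F|^2\,dq\le2E. \tag{1}
$$

### 2.2 The Arrow of Time

Since $\rho^\sigma$ is linear in $\sigma$, all counterparts give $Q_t$ the same distribution. This is Chen's (2019, 2024) theorem of empirical equivalence. Chen and Tumulka (2024) add that any given observation has nearly the same probability under a typical wave function in $\mathscr H_{PH}$ as under $W_0$. Igelspacher and Tumulka (2026) formulate a second law in terms of net probability currents between macro-spaces, measure its violation by the backward flow, and confirm it in random-matrix models.

None of these results separates the arrows of the two theories. About their trajectories, it is known that $j/\rho$ is a weighted average of wave-function velocities (Bell 1980; Dürr et al. 2005). It is also known that this average can vanish in a stationary mixture, as in Albert's (2023) one-particle example.

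To compare histories, let an *entropy function* be any $C^1$ function $S(t,q)$ on $\mathbb R\times\overline\Omega$. The intended example is the Boltzmann entropy of smoothed occupation numbers of spatial cells. Write $x_\pm=\max(\pm x,0)$.

> **Entropy Loss.** The expected loss of $S$ during a bounded interval $I$, on the theory $\mu$, is
> $$\mathcal L_\mu(S;I)=\mathbb E_\mu\int_I\Big(\frac{d}{dt}S(t,Q_t)\Big)_-\,dt .$$

This is an analogue, for actual trajectories, of Igelspacher and Tumulka's backward flow. It vanishes exactly when entropy almost surely never decreases during $I$. I write $\nu_\mu(t)=\mathbb E_\mu|\dot Q_t|$ for the mean speed of the configuration.

## 3. A Stronger Second Law

### 3.1 Least Entropy Loss

Put $\partial_S=\nabla S\cdot\nabla$ and $|x\wedge y|^2=|x|^2|y|^2-|\langle x,y\rangle|^2$, and define
$$
a=\partial_tS+\frac{j\cdot\nabla S}{\rho},\qquad s=\frac{|F\wedge\partial_SF|}{\rho},\qquad b=\sqrt{a^2+s^2}.
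$$
Here $a$ is the rate of change of $S$ on the Wentaculus, and $s$ measures how fast the wave functions $\psi_\alpha$ vary relative to one another along $\nabla S$. Integrands are read as zero where $\rho$ or $b$ vanishes.

**Theorem 1.**

*(a) For every counterpart $\mu$, every $S$ and every $I$, we have $\mathcal L_W(S;I)\le\mathcal L_\mu(S;I)$.*

*(b) If equality holds for all $S$ and $I$, then $\mu$ and the Wentaculus have the same distribution of particle histories.*

*(c) The excess loss of the Mentaculus is*
$$
\mathcal L_M(S;I)-\mathcal L_W(S;I)=\int_I\!\int_\Omega\rho\,\frac{(b-|a|)^2}{4b}\,dq\,dt. \tag{2}
$$
*It is strictly positive unless $\rho s=0$ almost everywhere on $I\times\Omega$.*

*Proof.* (a) Put $J^\sigma=\rho^\sigma\partial_tS+j^\sigma\cdot\nabla S$. By equivariance,
$$
\mathcal L_\mu(S;I)=\int_I\!\int_\Omega\!\int (J^\sigma)_-\;\mu(d\sigma)\,dq\,dt .
$$
Since $J^\sigma$ is linear in $\sigma$, its mean is $J^{W_0}=\rho a$. Apply Jensen's inequality to $x\mapsto x_-$.

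(b) Take $S=q_i-ct$, where $q_i$ is any of the $n$ coordinates and $c$ is rational. Equality in Jensen's inequality says that, for almost every $(t,q)$, the variable $j_i^\sigma-c\rho^\sigma$ does not take both signs with positive probability. As this holds for every rational $c$, the ratio $j_i^\sigma/\rho^\sigma$ is almost surely constant on the set of $\sigma$ with $\rho^\sigma>0$. Averaging shows that the constant is $j_i/\rho$.

By Fubini's theorem and continuity, almost every $\sigma$ therefore has the Wentaculus velocity field wherever $\rho^\sigma>0$. The initial distributions of $Q$ agree, so the distributions of histories do.

(c) Let $\psi=\sum_\alpha z_\alpha F_\alpha$, with $z_\alpha$ independent standard complex Gaussians. Its direction is uniform and independent of its squared norm, which has mean 1. Since $J^\psi$ is quadratic in $\psi$, we may use this $\psi$ to compute the Mentaculus averages of $(J^\psi)_-$ and $|J^\psi|$.

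Fix $(t,q)$ and write $\partial_SF=\zeta F+F^\perp$ with $F^\perp\perp F$. Then $\operatorname{Im}\zeta=a-\partial_tS$ and $|F^\perp|=s\sqrt\rho$. Hence
$$
J^\psi=\rho\big(a|Z_1|^2+s\operatorname{Im}(Z_1^*Z_2)\big)
$$
with $Z_1,Z_2$ independent standard complex Gaussians. This Hermitian form has eigenvalues $\rho(a\pm b)/2$. So $J^\psi$ is distributed as $\alpha X-\beta Y$, where $\alpha=\rho(b+a)/2$, $\beta=\rho(b-a)/2$, and $X,Y$ are independent exponential variables of mean 1.

That variable is negative with probability $\beta/(\alpha+\beta)$, and its magnitude then has mean $\beta$. The positive part is treated in the same way. Therefore
$$
\mathbb E(J^\psi)_-=\rho\,\frac{(b-a)^2}{4b},\qquad \mathbb E|J^\psi|=\rho\,\frac{a^2+b^2}{2b}\ge\frac{\rho b}{2}. \tag{3}
$$
Subtracting $\rho a_-$ from the first expression gives (2). ∎

Part (a) is a short step from Bell's observation. Exponential distributions like the one in (c) are familiar for currents of Gaussian random waves (Saichev et al. 2002). The harder question is how large the advantage is.

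### 3.2 The Long Run

Call $H$ *non-resonant* if $E_k+E_l=E_{k'}+E_{l'}$ only when $\{k,l\}=\{k',l'\}$ as unordered pairs. This is the usual assumption of equilibration theory (Reimann 2008; Linden et al. 2009). I show in §3.4 that it holds generically.

An overline denotes the average over $t\in[0,\infty)$. From now on $S$ is independent of time, with $|\nabla S|\le L$, and its long-run loss rate is
$$
\ell_\mu(S)=\lim_{T\to\infty}\frac1T\,\mathcal L_\mu(S;[0,T]).
$$

Let $W_{kl}=\langle\phi_k,W_0\phi_l\rangle$ and $w_k=W_{kk}$. Two time-independent quantities control the long run. The first is
$$
\eta=\inf_{g\ge0}\int_\Omega R_g\,dq,\qquad R_g=\frac gd+\sum_kw_k\,(\phi_k^2-g)_+ , \tag{4}
$$
where $g$ ranges over integrable functions. It is small when the eigenfunctions mostly fit under a common envelope whose integral is much less than $d$. For example, if $\phi_k^2\le K/|\Omega|$ whenever $w_k>0$, then $\eta\le K/d$.

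The second is
$$
\Theta(S)=\int_\Omega|F_\infty\wedge\partial_SF_\infty|\,dq,\qquad F_\infty=(\sqrt{w_k}\,\phi_k)_k .
$$
It is the mean of $s$ in the time-averaged density matrix.

**Theorem 2.** *If $H$ is non-resonant, then*
$$
\overline{\nu_W}\le\sqrt{2E\eta},\qquad \ell_W(S)\le\frac L2\sqrt{2E\eta},\qquad \ell_M(S)\ge\frac{\Theta(S)}6-\frac L2\sqrt{2E\eta}.
$$

*Proof.* The densities averaged below are continuous functions of finitely many phases $e^{-iE_kt}$, and are dominated by integrable functions of $q$. So their time averages exist and commute with integration over $q$.

*Step 1: a pointwise variance bound.* For real numbers $x_k,y_k$, let
$$
A_t=\sum_{k,l}W_{kl}\,e^{-i(E_k-E_l)t}x_ky_l .
$$
By non-resonance, the terms with $k\ne l$ have distinct nonzero frequencies. Thus
$$
\overline A=\sum_kw_kx_ky_k,\qquad \overline{|A-\overline A|^2}=\sum_{k\ne l}|W_{kl}|^2x_k^2y_l^2 .
$$
Positivity of $W_0$ gives $|W_{kl}|^2\le w_kw_l$, so
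$$
\overline{|A-\overline A|^2}\le\Big(\sum_kw_kx_k^2\Big)\Big(\sum_lw_ly_l^2\Big). \tag{5}
$$
Because $W_0$ is a normalized projection, $W_0^2=W_0/d$, and hence $\sum_l|W_{kl}|^2=w_k/d$. Suppose $y_l=\phi_l(q)$, and write $\phi_l^2\le g+(\phi_l^2-g)_+$. Using the projection identity on the first term and positivity on the second, we get
$$
\overline{|A-\overline A|^2}\le\Big(\sum_kw_kx_k^2\Big)R_g(q). \tag{6}
$$

*Step 2: the Wentaculus.* With $x_k=\partial_i\phi_k$ and $y_l=\phi_l$, we have $j_i=\operatorname{Im}A$, and $\overline A$ is real. Summing (6) over $i$ gives $\overline{|j|^2}\le R_g\sum_kw_k|\nabla\phi_k|^2$. By Cauchy–Schwarz in $t$ and then in $q$,
$$
\overline{\nu_W}=\int\overline{|j|}\,dq\le\Big(2E\int R_g\,dq\Big)^{1/2}.
$$
Take the infimum over $g$. Since $S$ is bounded, $\int\rho a\,dq=\frac d{dt}\mathbb E\,S(Q_t)$ has time average zero. Hence
$$
\ell_W(S)=\frac12\int\overline{\rho|a|}\,dq\le\frac L2\,\overline{\nu_W}.
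$$

*Step 3: the Mentaculus.* By (3), $\mathbb E(J^\psi)_-\ge\rho s/4-\rho a/2$. Therefore
$$
\ell_M(S)\ge\frac14\int\overline{\rho s}\,dq. \tag{7}
$$
Fix $q$ with $\overline\rho=|F_\infty|^2>0$, and put
$$
c=\frac{\partial_S\overline\rho}{2\overline\rho},\qquad \chi_k=\partial_S\phi_k-c\phi_k,\qquad G=\partial_SF-cF,\qquad \tau=\sum_kw_k\chi_k^2 .
$$
The choice of $c$ makes $\sum_kw_k\chi_k\phi_k=0$. It follows that $\overline\rho\,\tau=|F_\infty\wedge\partial_SF_\infty|^2$ and $\tau\le\sum_kw_k(\partial_S\phi_k)^2$. In particular, $\int\tau\,dq\le2EL^2$.

From (6) and (5),
$$
\overline{|\langle F,G\rangle|^2}\le\tau R_g,\qquad 
\overline{\big(|F|-\sqrt{\overline\rho}\,\big)^2}\le\frac{\overline{(\rho-\overline\rho)^2}}{\overline\rho}\le R_g,\qquad 
\overline{|G|^2}=\tau,\qquad \overline{|G|^4}\le2\tau^2 .
$$
By Hölder's inequality, the last two relations give $\overline{|G|}\ge\sqrt{\tau/2}$. Now $\rho s=|F\wedge G|\ge|F||G|-|\langle F,G\rangle|$, so
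$$
\overline{\rho s}\ge\sqrt{\overline\rho\,\tau/2}-2\sqrt{\tau R_g}.
$$
Integrate over $q$, apply Cauchy–Schwarz, and take the infimum over $g$. The claim follows from (7), since $4\sqrt2<6$. ∎

The variance identity in Step 1 is the standard one of equilibration theory, where it bounds one observable at a time. The mean speed has an absolute value at every configuration, so it needs the pointwise bound (6). That bound gives nothing for a pure state, for which $\eta=1$. Indeed, pure states generically retain fluctuations of relative size one at individual configurations (Mark et al. 2024). Sherry and Roy (2025) find a related narrowing of fine-grained measurement statistics for mixed states, under random unitaries and in kicked Ising chains.

### 3.3 Repulsive Gases

One might expect that bounding $\eta$ requires an unproved hypothesis about chaotic eigenfunctions. For a substantial range of initial entropies, it does not. Let $\omega_n$ be the volume of the unit ball in $\mathbb R^n$, and put
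$$
c_n=n\,\omega_n^{1/n},\qquad B=\frac{\sqrt{8E}}{c_n},\qquad D_*=|\Omega|\,B^n .
$$

**Theorem 3.** *Let $V\ge0$ be any smooth potential. Suppose $d\ge e^{n\varepsilon}D_*$ with $4/n\le\varepsilon\le1$.*

*(a) We have $\eta\le2\exp(-N\varepsilon^{3/2}/2)$. Hence, if $H$ is non-resonant,*
$$
\overline{\nu_W}\le2\sqrt E\,e^{-N\varepsilon^{3/2}/4},\qquad \ell_W(S)\le L\sqrt E\,e^{-N\varepsilon^{3/2}/4}.
$$

*(b) At every time,*
$$
\nu_M(t)\ge\frac\varepsilon4\sqrt{\frac E{\log d}} .
$$

To interpret the hypothesis, recall that the semiclassical number of ideal-gas states below $E$ is $D=|\Omega|\,\omega_n(2E)^{n/2}/(2\pi)^n$. Stirling's formula gives
$$
D_*/D\sim\pi n\,(2/e)^n .
$$
So for large $N$, the initial entropy $\log d$ may fall short of $\log D$ by any fixed amount per particle below $3\log(e/2)\approx0.92$.

A dilute gas released from half of its container falls short by about $\log2\approx0.69$ per particle. We may then take $\varepsilon=0.07$, and the exponential factor in the speed bound is below $e^{-N/250}$. The lower bound in (b) loses only the square root of the entropy.

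Both parts rest on one lemma. Write $h$ for differential entropy and $I(Q;Y)$ for mutual information. I use the sharp Sobolev inequality (Federer and Fleming 1960): for $u\in W^{1,1}(\mathbb R^n)$,
$$
c_n\|u\|_{n/(n-1)}\le\|\nabla u\|_1 .
$$

**Lemma 1.** *Let $Q\in\Omega$ have a bounded density $u\in W^{1,1}(\mathbb R^n)$. Then $h(Q)\ge n\log(c_n/\|\nabla u\|_1)$. More generally, if $(Q,Y)$ has a joint density $P$ with $\nabla_qP$ integrable, then*
$$
h(Q)-I(Q;Y)\ge n\log\frac{c_n}{\iint|\nabla_qP|\,dq\,dy}. \tag{8}
$$

*Proof.* By Jensen's inequality,
$$
\int u\log u\le(n-1)\log\int u^{n/(n-1)}=n\log\|u\|_{n/(n-1)} .
$$
The Sobolev inequality gives the first claim. The left side of (8) is $h(Q|Y)$. Apply the first claim to each conditional density and use Jensen's inequality again. ∎

*Proof of Theorem 3(a).* Let $\phi$ be an eigenfunction with eigenvalue at most $E$, and let $p\ge2$. Multiply the eigenvalue equation by $|\phi|^{p-2}\phi$ and integrate. Since $V\ge0$,
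$$
(p-1)\int|\phi|^{p-2}|\nabla\phi|^2\le2E\int|\phi|^p .
$$
Put $f(p)=\log\int|\phi|^p$ and $u=|\phi|^pe^{-f(p)}$. The inequality says that
$$
\int\frac{|\nabla u|^2}{u}\le8E\gamma_p^2,\qquad\text{where }\gamma_p=\frac p{2\sqrt{p-1}} . \tag{9}
$$
By Cauchy–Schwarz, $\|\nabla u\|_1\le\gamma_p\sqrt{8E}$. Lemma 1 then gives
$$
p^2\,\frac d{dp}\frac{f(p)}p=\int u\log u\le n\log(\gamma_pB).
$$
Since $f(2)=0$ and $\gamma_p$ increases with $p$, integration yields $f(p)\le n(p/2-1)\log(\gamma_pB)$. For $p=2+2\theta$ we have $\gamma_p^2\le1+\theta^2\le e^{\theta^2}$, so
$$
\int|\phi|^{2+2\theta}\le B^{n\theta}e^{n\theta^3/2}. \tag{10}
$$

In (4), choose the constant $g=B^ne^{n\varepsilon/2}$, and set $\theta=\sqrt{\varepsilon/2}$. Using $(\phi^2-g)_+\le|\phi|^{2+2\theta}g^{-\theta}$ and (10),
$$
\eta\le e^{-n\varepsilon/2}+e^{-n\theta^3/2}\le2e^{-n\varepsilon^{3/2}/6}.
$$
As $n=3N$, this is the stated bound. The rest is Theorem 2. ∎

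Inequality (10) is a reverse Hölder inequality of the kind studied by Chiti (1982). The device of differentiating in $p$ is due to Gross (1975).

*Proof of Theorem 3(b).* Fix $t$. Let $\hat F=F/|F|$ and $\Lambda=\int\rho\,|\nabla\hat F|\,dq$. For $S=q_i$, the quantity $b$ equals $|\partial_i\hat F|$. By (3) and the convexity of the Euclidean norm,
$$
\nu_M(t)\ge\int\Big(\sum_i\big(\mathbb E|j_i^\psi|\big)^2\Big)^{1/2}dq\ge\frac\Lambda2 . \tag{11}
$$
It remains to bound $\Lambda$ from below. The idea is that $\hat F(Q)$ carries so much information about $Q$ that, by Lemma 1, it must vary quickly.

Let $Q,Q'$ be independent with density $\rho$. Then
$$
\mathbb E\,|\langle\hat F(Q),\hat F(Q')\rangle|^2=\operatorname{tr}W_t^2=1/d .
$$
So, except with probability at most $4/d$, this inner product has modulus at most $1/2$, and then $|\hat F(Q)-\hat F(Q')|\ge1$.

Regard $\hat F$ as a vector in $\mathbb R^{2d}$. Let $Y=\kappa\hat F(Q)+Z$, where $Z$ is an independent standard real Gaussian vector and $\kappa^2=8\log d$. Put $m(y)=\mathbb E\sqrt{P(y|Q)}$. Compare the conditional density of $Q$ given $Y=y$ with the probability density $\rho(q)\sqrt{P(y|q)}/m(y)$. Nonnegativity of relative entropy, followed by Jensen's inequality, gives the familiar cutoff-rate bound (Gallager 1968):
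$$
I(Q;Y)\ge\mathbb E\log\frac{\sqrt{P(Y|Q)}}{m(Y)}\ge-\log\int m^2\,dy .
$$
A Gaussian integration gives
$$
\int m^2\,dy=\mathbb E\exp\Big(-\frac{\kappa^2}8|\hat F(Q)-\hat F(Q')|^2\Big)\le\frac4d+\frac1d .
$$
Hence $I(Q;Y)\ge\log(d/5)$.

Next, $\nabla_q\log P=\nabla\log\rho+\kappa\,Z\cdot\nabla\hat F$, and (1) gives $\int|\nabla\rho|\le\sqrt{8E}$. Thus
$$
\iint|\nabla_qP|\le\sqrt{8E}+\kappa\Lambda .
$$
Zeros of $F$ cause no difficulty, since for each $y$ the density $P$ is a $C^1$ function of $F$ that vanishes to second order at $F=0$.

Since $h(Q)\le\log|\Omega|$, inequality (8) yields
$$
\frac d5\le D_*\Big(1+\frac{\kappa\Lambda}{\sqrt{8E}}\Big)^n\le D_*\exp\Big(n\Lambda\sqrt{\frac{\log d}{E}}\Big).
$$
Therefore $\Lambda\sqrt{(\log d)/E}\ge\varepsilon-(\log5)/n\ge\varepsilon/2$. Combine this with (11). ∎

### 3.4 Generic and Weak Interactions

Two tasks remain. One is to show that non-resonance holds for ordinary kinds of interaction. The other is to separate the two loss rates for a specific Boltzmann entropy.

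Fix a container with sides $A_1,A_2,A_3$, and take masses $m_i\in[1,2]$ such that the $3N$ numbers $1/(m_iA_\alpha^2)$ are rationally independent. Almost every choice of sides and masses qualifies. The free Hamiltonian $H_0$ then has simple spectrum, and its eigenfunctions are products of sine modes. By a *pair potential* I mean
$$
V=\sum_iU_i(x_i)+\sum_{i<i'}U_{ii'}(x_i-x_{i'}),
$$
with smooth terms. Adding a constant makes $V\ge0$ without affecting resonances.

**Lemma 2.** *For a Baire-generic pair potential $V$, the Hamiltonian $H_0+\lambda V$ is non-resonant for all but countably many real $\lambda$.*

Similar statements are known for unrestricted potentials (Mason and Sigalotti 2010) and for spin systems (Huang and Harrow 2019).

*Proof.* For a bounded self-adjoint perturbation of a self-adjoint operator with compact resolvent, all eigenvalues and eigenfunctions can be labeled so as to be analytic in $\lambda\in\mathbb R$ (Kato 1976, Theorem VII.3.9). Fix $\{k,l\}\ne\{k',l'\}$. The derivative of $E_k+E_l-E_{k'}-E_{l'}$ at $\lambda=0$ is $\int V\Xi$, where
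$$
\Xi=\phi_k^2+\phi_l^2-\phi_{k'}^2-\phi_{l'}^2 .
$$
Here $k=(k_1,\dots,k_N)$ lists sine modes, and in the original coordinates $\phi_k^2=\prod_ip_{k_i}(x_i)$. The one-particle densities of distinct modes are linearly independent, since each contains a product of three cosines that occurs in no other.

Suppose $\int V\Xi=0$ for every pair potential. The one-body terms force $\{k_i,l_i\}=\{k'_i,l'_i\}$ for every $i$. It follows that $k\ne k'$ and $k\ne l'$, so we can choose $i$ with $k_i\ne k'_i$ and $i'$ with $k_{i'}\ne l'_{i'}$. Then
$$
(k'_i,l'_i)=(l_i,k_i),\qquad (k'_{i'},l'_{i'})=(k_{i'},l_{i'}),
$$
and $i\ne i'$. The marginal of $\Xi$ on these two particles is $(p_{k_i}-p_{l_i})\otimes(p_{k_{i'}}-p_{l_{i'}})$, with both factors nonzero.

The two-body terms force the cross-correlation of these factors to vanish. That is impossible, since their Fourier transforms are nonzero entire functions.

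So each of the countably many conditions $\int V\Xi=0$ defines a proper closed subspace of potentials. A generic $V$ avoids them all. For such a $V$, each $E_k+E_l-E_{k'}-E_{l'}$ is a nonconstant analytic function of $\lambda$, and has countably many zeros. ∎

Thus the non-resonance assumption in Theorem 3 holds generically, with no requirement that the coupling be small. At weak coupling we can also allow arbitrarily large entropy deficits per particle.

Let $\mathfrak h$ be a one-particle subspace of dimension $r\ge9$, made of finite sums of sine modes, whose states have more than half their weight in the left half of the container. By using enough modes, we can put nearly all their weight in any small region there. Let $\mathscr H_{PH}$ be the image of $\mathfrak h^{\otimes N}$ under $\phi_k(0)\mapsto\phi_k(\lambda)$. It tends to $\mathfrak h^{\otimes N}$ as $\lambda\to0$.

Let $\chi$ be a smooth nonconstant function of the left–right coordinate with values in $[0,1]$, such as a smoothed indicator of the left half. Define the occupation number and its Boltzmann entropy by
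$$
X=\sum_i\chi(x_i),\qquad S=\Phi(X)=\log\binom NX ,
$$
using the Gamma function for non-integer $X$.

**Theorem 4.** *There are constants $c,C>0$, depending only on the container, $\mathfrak h$ and $\chi$, with the following property. For all large $N$ and generic pair potentials $V\ge0$, there is $\lambda_0>0$ such that, for all but countably many $\lambda\in(0,\lambda_0)$,*
$$
\ell_W(S)\le C\,N\log N\,\Big(\frac8r\Big)^{N/2},\qquad \ell_M(S)\ge c .
$$

*Proof.* The weights $w_k$ do not depend on $\lambda$, and only finitely many are nonzero. The corresponding eigenfunctions converge in $H^1$ as $\lambda\to0$. So for small $\lambda$ we may take $E=O(N)$, and both $\Theta(S)$ and $\int R_g$ converge to their values at $\lambda=0$.

At $\lambda=0$ we have $\phi_k^2\le8^N/|\Omega|$. Since $d=r^N$, it follows that $\eta\le2(8/r)^N$ for small $\lambda$.

The derivative $\Phi'(X)$ is the difference of the values of $(\log\Gamma)'$ at $N-X+1$ and $X+1$. Since $(\log\Gamma)''(y)\ge1/y$ and $\Phi'(0)=1+\frac12+\dots+\frac1N$,
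$$
\frac{|N-2X|}{N+1}\le|\Phi'(X)|\le1+\log N .
$$
Thus $L=O(\sqrt N\log N)$. Lemma 2 and Theorem 2 give the bound on $\ell_W$.

For $\ell_M$, it suffices by Theorem 2 to bound $\Theta(S)$ from below at $\lambda=0$, uniformly in large $N$. In the original coordinates, $F_\infty$ is then the tensor power of a one-particle vector $f(x)$. Under $|F_\infty|^2$, the $x_i$ are independent with density $|f|^2$.

Put $\xi=|\chi'|\,|f\wedge\partial_1f|/|f|^2$, where $\partial_1$ is the left–right derivative. Because $\mathfrak h$ favors the left half, $f$ involves at least two wave numbers in that direction. So the analytic function $f\wedge\partial_1f$ is nonzero almost everywhere, and $\mathbb E\,\xi>0$.

The part of $\partial_SF_\infty$ orthogonal to $F_\infty$ is a sum of mutually orthogonal terms, one for each particle. Hence
$$
\Theta(S)=\mathbb E\Big[|\Phi'(X)|\Big(\sum_i\frac{\xi(x_i)^2}{m_i^2}\Big)^{1/2}\Big]\ge\frac1{2\sqrt N\,(N+1)}\sum_i\mathbb E\big[\xi(x_i)\,|N-2X|\big].
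$$
Given $x_i$, the variable $X$ is a constant plus a sum of $N-1$ independent copies of a bounded nonconstant variable. By the central limit theorem, its mean distance from any given point is at least $c'\sqrt N$ for large $N$. Therefore $\Theta(S)\ge c'\,\mathbb E\,\xi/2$. ∎

## 4. Implications

The theorems bear on several questions about the Wentaculus.

### 4.1 The Initial Projection Hypothesis

Chen's case for postulating $W_0$ rests on simplicity, exactness and unity. Theorem 1 adds a thermodynamic argument. Suppose we have settled on the statistics given by $W_0$ and must decide which quantum states realize them. Taking $W_0$ itself as the actual state minimizes the expected violation of the second law.

This argument does not depend on a choice of macrostates, since the same theory is optimal for every $S$. The vagueness of coarse-graining therefore leaves it intact. The projection form has a dynamical role as well, since the identity $W_0^2=W_0/d$ supplies the small factor in (6).

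### 4.2 The Reliability of Records

Albert (2023) worries that density-matrix guidance makes records unreliable. Chen (2022, §5.1) answers by analyzing a momentum measurement. Theorem 1 supplies a general bound on the persistence of records.

Let $R:\overline\Omega\to[0,1]$ be $C^1$, equal to 1 where some record is present and 0 where it is absent. Let $A$ be the set of configurations in which the recorded fact obtains. Every erasure contributes at least 1 to the loss of $R$. Hence, for $t_1<t_2$ and every counterpart $\mu$,
$$
\mathbb P_W\big(Q_{t_1}\in A,\ R(Q_{t_2})=0\big)\le\mathbb P_\mu\big(Q_{t_1}\in A,\ R(Q_{t_1})<1\big)+\mathcal L_\mu(R;[t_1,t_2]).
$$
If any counterpart makes the record reliably and has a small expected loss of it, then the record is reliable on the Wentaculus. This is a statement about two times, so it goes beyond the equality of single-time distributions.

### 4.3 Fluctuations and Heat Death

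The standard equilibration argument bounds the time spent out of equilibrium but leaves fluctuation rates open, as Chua, Guo and Luo (2026, §2.3.2) note. Under the hypotheses of Theorem 3(a), the long-run expected number of disjoint entropy drops of size at least $\Delta S$, per unit time, is at most
$$
\frac{L\sqrt E}{\Delta S}\,e^{-N\varepsilon^{3/2}/4}.
$$
This covers even the small fluctuations that we ordinarily expect to go on all the time.

Goldstein, Struyve and Tumulka (2015) have appealed to the freezing of Bohmian motion in non-degenerate energy eigenstates and in de Sitter space. The freezing found here needs neither a stationary state nor cosmic expansion. It occurs in a closed box, with a quantum state that starts out of equilibrium and recurs.

### 4.4 The Limits of Typicality

One might conclude from Chen and Tumulka's (2024) theorem that a typical Mentaculus world moves like a Wentaculus world. Theorem 3 refutes this.

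At any fixed time, the mean speed $\int|j^\psi|\,dq$ is a Lipschitz function on the unit sphere of $\mathscr H_{PH}$, with constant $2\sqrt{2E}$. By the Poincaré inequality on the sphere, its variance is at most $8E/(2d-1)$. By Chebyshev's inequality, all but a fraction $512\log d/(\varepsilon^2d)$ of wave functions have at least half the mean speed guaranteed by Theorem 3(b). Typical wave functions therefore reproduce the predictions of $W_0$ while moving the particles very differently.

## 5. Objections and Replies

### 5.1 Observed Thermal Motion

**Objection:** We see Brownian motion in fluids at equilibrium. A theory on which particles come nearly to rest is already refuted.

**Reply:** Theorem 2 concerns the long run of an entire closed system, including any apparatus. A fluid under a microscope is part of a world that is still far from equilibrium. Moreover, a film of Brownian motion is a feature of the configuration at one time, so it has the same probability on every counterpart.

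### 5.2 Time Spent at Low Entropy

**Objection:** All counterparts give $S(Q_t)$ the same distribution. So they spend the same expected fraction of time at low entropy, and nothing has been gained.

**Reply:** The fractions are indeed the same, and for that reason I do not claim to have removed the problem of Boltzmann brains. But the second law is about entropy going down, and the theories differ in how much it does so. The Wentaculus achieves the same expected net change with the least backtracking.

My theorems do not by themselves show that the net change is an increase. Any proof of that for the Mentaculus, since it concerns single times, applies to the Wentaculus unchanged.

### 5.3 Identical Particles

**Objection:** Real gases consist of identical atoms. This divides $d$ by about $N!$, which ruins the hypothesis of Theorem 3.

**Reply:** The proofs of Theorems 1 and 2 apply unchanged to symmetric or antisymmetric wave functions. If the atoms have hard cores, of diameter $\delta$ in our coordinates, then the threshold in Theorem 3(a) drops by $N!$ as well.

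To see this, let $Q$ have the density $u$ of (9), which is now symmetric and vanishes where two cores overlap. Obtain $Y$ by displacing each particle independently, with density given by the squared Dirichlet ground state of a ball of radius $\delta/2$. Given the unordered configuration, the labeling is uniformly distributed and $Y$ reveals it. So $I(Q;Y)\ge\log N!$.

The displacements add $16\pi^2N/\delta^2$ to the Fisher information in (9). Since $\gamma_p\ge1$,
$$
\iint|\nabla_qP|\le\gamma_p\sqrt{8E'},\qquad E'=E+2\pi^2N/\delta^2 .
$$
Using (8) in place of the unconditional inequality, we obtain the bound on $\eta$ with $D_*$ replaced by $D_*(E')/N!$. The change from $E$ to $E'$ is small when the thermal wavelength is much less than the core diameter. In this setting, non-resonance remains an assumption.

### 5.4 The Actual Universe

**Objection:** The universe is not a gas in a box, its initial entropy deficit is enormous, and it may not be Bohmian.

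**Reply:** These are real limits. Theorem 1 holds for any deficit and over any interval. Theorem 2 holds for any deficit, but I have proved $\eta$ small only in the cases treated above, and the coupling allowed in Theorem 4 may be extremely weak. The long-run results do not say how soon the freezing begins.

The exponential separation also concerns only Bohmian configurations, and only the comparison with the wave-function Mentaculus. I claim nothing similar for Everettian or collapse theories. Still, a gas in a box is enough to show that the two postulates yield different arrows of time.

## 6. Conclusion

The Wentaculus was offered as a more economical way to obtain the arrow of time of the Mentaculus. In Bohmian mechanics it yields a stronger one. It has the least expected entropy loss among all theories with its statistical density matrix, and for the gases studied here its long-run loss rate is exponentially small in the number of particles. Whether the same suppression holds for a realistic cosmological initial state is open, and Theorem 2 identifies $\eta$ as the quantity to estimate.
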